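\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\title{Sharp Deviation and Extinction Asymptotics for the\\ Boundary Modified Contact Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the contact process on $\bZ$ in which the two outermost infected sites infect outwards at rate $\lambda_c+\varepsilon$, while all other infections occur at the critical rate $\lambda_c$. Heeszel proved a law of large numbers and a central limit theorem for its right edge, together with three stretched exponential upper bounds. We replace each of these bounds by exact logarithmic asymptotics. For lower deviations of the edge, one formula covers every scale beyond that of the central limit theorem. The probability of dying after time $t$ is $\exp(-(2\alpha+o(1))F(t))$, where $\alpha$ is the edge speed and $F$ is a sublinear function defined by the ordinary critical contact process. This tail is therefore heavier than exponential, which answers a question of Heeszel. We also prove the law of large numbers for the outbreak size conjectured in the same paper.
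\end{abstract}

\section{Introduction}

In this paper we determine, to first order in the exponent, the probability that the right edge of the boundary modified contact process deviates from its mean, and the probability that the process dies late. This sharpens the main results of Heeszel \cite{H} and settles the two problems left open there.

We identify a configuration with its set of infected sites. In the boundary modified contact process $\xi_t\subseteq\bZ$, introduced by Durrett and Schinazi \cite{DS}, infected sites recover at rate $1$. The rightmost infected site infects its right neighbor at rate $\lambda_e$, the leftmost one infects its left neighbor at rate $\lambda_e$, and all other nearest neighbor infections have rate $\lambda_i$. The right edge modified process $\eta_t$ uses $\lambda_e$ on the right only. Throughout,
\[
\lambda_i=\lambda_c,\qquad \lambda_e=\lambda_c+\varepsilon,\qquad \varepsilon>0,
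\]
where $\lambda_c$ is the critical rate of the standard contact process. We write $\chi_t$ for either process and $k$ for its number of modified edges, so $k=1$ for $\eta$ and $k=2$ for $\xi$. Let
\[
R_t=\sup\chi_t,\qquad L_t=\inf\chi_t,\qquad \tau=\inf\{t:\chi_t=\emptyset\},
\]
and let $\bP_A$ be the law with $\chi_0=A$. Let $\Sigma^\ominus$ be the family of infinite subsets of $\bZ$ that are bounded above. From such a set the two processes coincide.

Neither process is attractive. Andjel and Rolla showed that they can survive, although the interior is critical; see \cite[Theorem 5 and the remark following it]{AR}.

\begin{lemma}[Andjel, Rolla]\label{AR}
The process $\eta_t$ started from $\{0\}$ survives with probability $\theta>0$.
\end{lemma}

Terra \cite{T} constructed the stationary law seen from the edge, and Heeszel \cite[Theorems 1 and 2]{H} proved the limit theorems for the edge.

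\begin{lemma}[Terra; Heeszel]\label{TH}
The process $\eta_t-R_t$ has an invariant law $\tilde\mu$ supported on $\Sigma^\ominus$. There are $\alpha\ge\varepsilon$ and $\sigma^2>0$ such that, from every $\eta_0\in\Sigma^\ominus$, we have $R_t/t\to\alpha$ almost surely and $(R_t-\alpha t)/\sqrt t\Rightarrow N(0,\sigma^2)$.
\end{lemma}

Theorems 3--5 of \cite{H} add the following estimates, for finite $A$, $b>0$ and $0\le\gamma<1/3$, with unspecified exponents $a>0$:
\begin{equation}\label{old}
\bP_A(t<\tau<\infty)\le Ce^{-ct^a},\quad
\bP_A(\tau<\infty)\le Ce^{-c|A|^a},\quad
\bP_{\tilde\mu}(|R_t-\alpha t|>bt^{1-\gamma})\le Ce^{-ct^a}.
\end{equation}
No lower bounds are given there. For the supercritical contact process the first two probabilities decay exponentially \cite{DG}. Heeszel asks whether the extinction time has a heavier tail in the present model, and conjectures a law of large numbers for $|\xi_t|$.

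Like \cite{H}, we rely on the box crossing property of the critical contact process $\zeta_t$. Let $V(m,t)$ and $H(m,t)$ be the probabilities that an open path inside $[0,m]\times[0,t]$ crosses this box from bottom to top, and from left to right, respectively. Open paths are defined in Section 4.

\begin{lemma}[Duminil-Copin, Tassion, Teixeira]\label{DTT}
There are $c_0>0$ and positive integers $w(t)$, $t\ge1$, such that
\[
c_0\le H(3w(t),t)\le H(w(t),t)\le1-c_0,\qquad
c_0\le V(w(t),t)\le V(3w(t),t)\le1-c_0 .
\]
\end{lemma}

This is \cite[Theorem 1.3]{DTT} with $n=\lfloor t\rfloor$. That paper is written for oriented percolation and states that all its results extend to the one-dimensional contact process. We use the contact process version, as \cite{H} does. We do not use \eqref{old}.

\section{Main Results}

Our rates are expressed through the cost per site of killing the critical process by time $t$:
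\begin{equation}\label{kappa}
\kappa(t)=-\lim_{m\to\infty}\frac1m\log\bP\big(\zeta^{[1,m]}_t=\emptyset\big),\qquad
F(t)=\int_0^t\kappa(s)\,ds,\qquad \Phi(y)=\alpha F(y/\alpha).
\end{equation}
The functions $\kappa$ and $F$ do not depend on $\varepsilon$. Lemma \ref{crit} shows that they are well defined and that, for some $\delta>0$ and all $t\ge1$,
\begin{equation}\label{Forder}
F(t)\asymp t/w(t),\qquad ct^\delta\le F(t)\le Ct^{1-\delta}.
\end{equation}
We first describe the fluctuations of the edge beyond the central limit theorem.

\begin{theorem}\label{edge}
Let $t\to\infty$ and let $x=x(t)$ satisfy $x/\sqrt t\to\infty$. Then
\begin{equation}\label{low}
-\log\bP_{\tilde\mu}(R_t\le\alpha t-x)\sim I(t,x):=\min_{0\le y\le x}\Big\{\frac{(x-y)^2}{2\sigma^2t}+\Phi(y)\Big\}.
\end{equation}
If also $x/t\to0$, then
\begin{equation}\label{up}
-\log\bP_{\tilde\mu}(R_t\ge\alpha t+x)\sim\frac{x^2}{2\sigma^2t}.
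\end{equation}
For each $b>0$, $\bP_{\tilde\mu}(R_t\ge(\alpha+b)t)$ decays at least exponentially in $t$. Both statements on upper deviations also hold from every $\eta_0\in\Sigma^\ominus$ with $R_0=0$.
\end{theorem}

Lower deviations are thus Gaussian when $xw(x)\ll t$, and have rate $\Phi(x)$ when $xw(x)\gg t$. In the setting of \eqref{old} we obtain, in the full range $0\le\gamma<1/2$,
\[
-\log\bP_{\tilde\mu}\big(|R_t-\alpha t|\ge bt^{1-\gamma}\big)\sim I(t,bt^{1-\gamma})\asymp\min\{t^{1-2\gamma},F(t^{1-\gamma})\}.
\]
Most of the work goes into the tail of the extinction time.

\begin{theorem}\label{time}
For every finite nonempty $A$, as $t\to\infty$,
\[
-\log\bP_A(t<\tau<\infty)\sim k\alpha F(t).
\]
The same holds for the supremum of these probabilities over all finite $A$. In particular $\bP_A(t<\tau<\infty)\ge\exp(-Ct^{1-\delta})$ for large $t$, so the tail is heavier than exponential.
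\end{theorem}

The constant has a simple meaning. Near time $s$ each modified edge sweeps $\alpha\,ds$ new sites, and clearing them by time $t$ costs $\kappa(t-s)$ per site. The difficulty is to show that the process gains nothing by slowing its edges, or by moving them back and forth over the same sites. The same accounting gives the dependence on the initial size.

\begin{theorem}\label{size}
Among sets of $n$ sites, intervals maximize $\bP_A(\tau<\infty)$. As $n\to\infty$,
\[
-\log\bP_{[1,n]}(\tau<\infty)\sim\Gamma(n):=\inf_{t>0}\{n\kappa(t)+k\alpha F(t)\},
\]
and $\Gamma(n)\asymp n/w(n)$.
\end{theorem}

Finally, let $\rho(t)=\bP(\zeta^{\{0\}}_t\ne\emptyset)$ be the survival function of the critical process.

\begin{theorem}\label{outbreak}
From every finite initial set, almost surely on $\{\tau=\infty\}$,
\[
|\chi_t|\sim k\alpha\int_0^t\rho(s)\,ds\qquad\text{as }t\to\infty.
\]
\end{theorem}

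We do not show that $\log F(t)/\log t$ converges. By \eqref{Forder} this is equivalent to the existence of the dynamic exponent of the unmodified critical contact process. Series expansions for oriented percolation \cite{J} suggest that the limit is about $0.367$.

\section{Notation and Constants}

Spatial intervals denote the integer sites they contain. The constants $c,C>0$ depend only on $\varepsilon$. The constants $c',C'>0$ may also depend on auxiliary parameters such as $\beta,B,K,M$, but not on $t,x,n$ or the initial set. All of them may change from line to line. The parameter $\beta>0$ is always small. We write $f\asymp g$ if $cg\le f\le Cg$, and $f\sim g$ if $f/g\to1$. A path \emph{moves farther than $d$} if it reaches a site at distance more than $d$ from its starting site. Crossings are from bottom to top unless stated otherwise.

\section{Graphical Construction \& Renewals at the Right Edge}

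\subsection{Paths and Couplings}

We use independent Poisson marks: recovery marks at rate $1$ on each site, and \emph{ordinary} and \emph{extra} arrows at rates $\lambda_c$ and $\varepsilon$ on each directed edge. Let $\mathcal F_t$ be their filtration. All our processes use the recovery marks and ordinary arrows in the usual way. Both $\eta$ and $\xi$ also use the extra arrows from $R_{t-}$ to $R_{t-}+1$, and $\xi$ uses those from $L_{t-}$ to $L_{t-}-1$. An extra arrow that is used is a \emph{boost}. While the process is alive, $R_t$ increases only by unit jumps, at rate $\lambda_e$.

An \emph{open path} runs forward in time, jumps along ordinary arrows and avoids recovery marks. Events asserting the existence of open paths are increasing, so the Harris--FKG inequality applies to them. A \emph{source} is a point of $\chi_0\times\{0\}$ or the space-time point infected by a boost. Every infected point \emph{descends} from a source, meaning that it is reached from one by an open path.

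A \emph{free path} may use both kinds of arrows and ignores recovery marks. Fix $\Lambda\ge\max(1,\lambda_e)$ such that, for $u\ge1$, a Poisson variable of mean $\lambda_eu$ exceeds $\Lambda u$ with probability at most $e^{-u}/2$. Then
\begin{equation}\label{free}
\bP(\text{a free path starting from a given site moves farther than $\Lambda u$ during }[0,u])\le e^{-u}.
\end{equation}
This includes paths that start after time $0$, since free paths can wait.

The \emph{copy} $\eta^s$ is the right edge modified process started from $\{R_s\}$ at time $s$, with the same marks. Part (a) below is the edge coupling of \cite{T,H}. The observation in (b) is also used in \cite{H}, and (d) is Liggett's coupling (see \cite{DG}) with boosts added.

\begin{lemma}\label{paths}
\begin{enumerate}[(a)]
\item While $\eta^s$ is alive, $\eta^s_t=\chi_t\cap[\min\eta^s_t,\infty)$. In particular it has right edge $R_t$, and it contains every copy started during its life.
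\item Let $s\le s'\le s''$, $s'<\tau$ and $R_s\le y\le z\le R_{s'}$. Then every crossing of $[y,z]\times[s,s'']$ ends in $\chi_{s''}$. The mirror statement holds for $L$.
\item Suppose that no free path starting from an infected point moves farther than $d$ during $[s,t]$. Then every site of $\chi_t$ that descends from a boost in $[s,t]$ is within $2d$ of $R_t$ or $L_t$.
\item For finite $A$ and all $t$, $\bP_A(\tau\le t)\le\bP_{[1,|A|]}(\tau\le t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each type of mark preserves the identity. For the last assertion, apply it with $\eta^s$ in place of $\chi$.

(b) Trace $(R_{s'},s')$ back to time $s$ along a path of infected points. The crossing is weakly to the right of this path at time $s$ and weakly to its left at time $s'$. They meet, and from then on the crossing is infected.

(c) If $x\in\chi_t$ descends from a right boost at time $u$, then $x\ge R_u-d\ge R_t-2d$. Left boosts are symmetric.

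(d) We maintain a map $\phi$ from the process started from $[1,|A|]$ into the process started from $A$, with $\phi(y)-\phi(x)\ge y-x$ for $x<y$. Initially $\phi$ is the increasing bijection. Let $x$ and $\phi(x)$ recover together and send ordinary arrows together. If $x$ infects a new site $x\pm1$, put $\phi(x\pm1)=\phi(x)\pm1$. Let boosts be simultaneous, and map the new extreme site of the first process to that of the second. Each step preserves the inequality, so the second process lives at least as long as the first.
\end{proof}

\subsection{Renewal Times}

We use a variant of the restart and break point constructions of \cite{GP,K,H}. A time $s$ is a \emph{renewal} if a right boost occurs at $s$ and $\eta^s$ survives forever. Let $T$ be the first renewal, with $T=\infty$ if there is none. Let $\bar\bP$ be the law of $\eta$ started from $\{0\}$ and conditioned to survive.

To find $T$, wait for a right boost and follow the copy started there. If it dies, wait for the next right boost and repeat. By Lemma \ref{paths}(a) no renewal is missed. Each trial starts at a stopping time and succeeds with probability $\theta$, independently of the past. Hence, for every initial set that is bounded above,
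\begin{equation}\label{W}
T\wedge\tau\ \text{ is stochastically dominated by }\ W=\sum_{i=1}^NE_i+\sum_{i=1}^{N-1}\tau_i .
\end{equation}
Here all variables are independent, $N$ is geometric with parameter $\theta$, the $E_i$ are exponential with rate $\varepsilon$, and the $\tau_i$ have the law of the lifetime of a copy conditioned to be finite.

In particular $\{T<\infty\}=\{\tau=\infty\}$ almost surely. Given this event, the copy $\eta^T$, shifted to the origin, has law $\bar\bP$ and is independent of $(R_s)_{s\le T}$. Iterating, the renewals $T=T_0<T_1<\cdots$ cut the path of $R$ after time $T$ into i.i.d.\ pieces, each distributed as $(R_s)_{s\le T}$ under $\bar\bP$.

By Lemmas \ref{AR}, \ref{TH} and \ref{paths}(a), $R_t/t\to\alpha$ almost surely under $\bar\bP$. The same therefore holds on survival from any finite set. For $\xi$ the mirror statements hold at the left edge.

\subsection{Estimates for the Critical Process}

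Let $p(m,t)=\bP(\zeta^{[1,m]}_t=\emptyset)$, let $q(m,t)$ be the probability that $[1,m]\times[0,t]$ is not crossed, and let $r_t=\max\zeta_t^{(-\infty,0]}$. By FKG, $-\log p(m,t)$ is subadditive in $m$. So the limit in \eqref{kappa} exists and is an infimum. The function $\kappa$ is nonincreasing, and $\kappa(t)\le-\log p(1,t)\le C+\log(1/t)$ for $t\le1$. Thus $F$ and $\Phi$ are finite, concave and subadditive.

\begin{lemma}\label{crit}
There is $\delta>0$ such that the following hold for integers $m,j\ge1$ and for $1\le s\le t$.
\begin{enumerate}[(a)]
\item $ce^{-m\kappa(t)}\le p(m,t)\le e^{-m\kappa(t)}\le q(m,t)\le Ce^{-m\kappa(t)}$.
\item $\kappa(t)\asymp1/w(t)$ and $F(t)\asymp t\kappa(t)$. Each of $f=w,\,1/\kappa,\,F$ satisfies
\[
c(t/s)^\delta\le f(t)/f(s)\le C(t/s)^{1-\delta}.
\]
\item $\bP(\sup_{u\le t}r_u\ge jw(t))\le(1-c_0)^j$. For every $\beta>0$, $\sup_{u\ge0}(r_u-\beta u)$ has an exponential tail. The probability that some open path starting from a given site moves farther than $\beta t$ during $[0,t]$ is at most $C'e^{-c't}$.
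\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=w(t)$. Unless indicated otherwise, boxes have time interval $[0,t]$. Disjoint boxes are independent, so $p(jm,t)\le q(m,t)^j$. Together with the infimum formula this gives the two middle inequalities in (a). A path from $[1,m]$ either stays in $[1-w,m+w]$ or crosses one of the two margins sideways. By FKG,
\begin{equation}\label{pq}
p(m,t)\ge c_0^2\,q(m+2w,t).
\end{equation}
Hence $e^{-w\kappa(t)}\ge p(w,t)\ge c_0^3$, while $e^{-(w+1)\kappa(t)}\le q(w+1,t)\le1-c_0$. So $\kappa(t)\asymp1/w$. The outer inequalities in (a) now follow from \eqref{pq}, the last one being trivial when $m\le2w$.

To reach $jw$, a path must cross $j$ consecutive boxes of width $w$ from left to right. These crossings depend on disjoint sets of marks, which proves the first bound in (c).

Choose an integer $K$ with $(1-c_0)^K<c_0$. Then $V(3w,Kt)\le V(3w,t)^K<c_0$, so $w(Kt)>3w(t)$. For the opposite bound we follow the subadditivity argument of \cite{DTT}. If $[-w,0]$ and $[w,2w]$ are crossed, and $[-w,2w]$ is crossed from left to right, then $r_t\ge w$. If $[-2w,w]$ is not crossed, and neither $[-2w,-w]$ nor $[0,w]$ is crossed from left to right, then $r_t\le-w$. By FKG each event has probability at least $c_0^3$. In particular $g(t):=\bE r_t^+\asymp w(t)$. Since $r_{2t}\le r_t+r_t'$ for an independent copy $r_t'$ of $r_t$,
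\[
g(2t)\le2g(t)-c_0^6w\le(2-c)g(t).
\]
Iterating these two bounds and using the monotonicity of $\kappa$ proves (b) for $w$ and $1/\kappa$. Integration gives the claims about $F$.

Now choose $\ell$ with $g(\ell)<\beta\ell/2$. The sequence $r_{i\ell}$ is dominated by a random walk with steps distributed as $r_\ell^+$. These steps, and the increase of $r$ between consecutive multiples of $\ell$, are dominated by Poisson variables. Chernoff's bound gives the exponential tail in (c). For the last claim, apply this tail at each ordinary arrow that leaves the given site during $[0,t]$. The expected number of such arrows is $2\lambda_ct$.
\end{proof}

\section{The Tail of the Extinction Time}

\subsection{The Edge Sweeps Sites at Rate $\alpha$}

For a time interval $J=[a,a+u]$ with $a+u<\tau$, let
\[
X(J)=R_{a+u}-\min_{s\in J}R_s\ge0 .
\]
We show that slowing the edge on many short time intervals costs more than any fixed multiple of $F(t)$.

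\begin{lemma}\label{sweep}
Let $\beta,M>0$ and let $K$ be a sufficiently large power of two. Put $b=t/K$ and $J_j=[(j-1)b,jb]$. For all large $t$ and all finite $A$,
\[
\bP_A\Big(\tau>t,\ \sum_{j=1}^K\big(\alpha b-X(J_j)\big)^+>\beta t\Big)\le e^{-MF(t)}.
\]
\end{lemma}

\begin{proof}
Let $J=[a,a+u]$, with $u\ge1$, have midpoint $a'$ and halves $J',J''$. Define
\[
D(J)=X(J')+X(J'')-X(J)=R_{a'}-\max\Big\{\min_{J'}R,\ \min_{J''}R\Big\}\ge0,
\]
and put $D(J)=0$ if $\tau\le a+u$. Suppose that $D(J)\ge m$ for an integer $m\ge1$. Then $R$ jumps up to $R_{a'}-m+1$ at some time $s\in(a,a']$, and is below this level at some time in $J''$. By Lemma \ref{paths}(b), the box $[R_s,R_s+m-1]\times[s,s+u]$ is not crossed. Upward jumps occur at rate $\lambda_e$, so the strong Markov property at these jumps gives
\[
\bP(D(J)\ge m\mid\mathcal F_a)\le\lambda_eu\,q(m,u)\le Cue^{-m\kappa(u)}.
\]
It follows that, if $\ell_0$ is large and $u\ge\ell_0$,
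\begin{equation}\label{Dmom}
\bE\big[e^{\kappa(u)D(J)/2}\mid\mathcal F_a\big]\le2\sqrt{Cu}\le u .
\end{equation}

Bisect $[0,t]$ repeatedly until the intervals have length $\ell\in[\ell_0,2\ell_0)$. Below, $J$ runs over the resulting dyadic intervals and $u$ over their lengths. On $\{\tau>t\}$,
\begin{equation}\label{split}
\sum_{j=1}^K(\alpha b-X(J_j))^+\le\sum_{|J|=\ell}(\alpha\ell-X(J))^++\sum_{\ell<u\le b}\ \sum_{|J|=u}D(J).
\end{equation}

In the first sum on the right, set a term to zero if the process is dead at the end of $J$. The terms lie in $[0,\alpha\ell]$. Their conditional means given the past are $o(\ell)$, uniformly in the configuration. Indeed, $\bP_A(T\wedge\tau>\sqrt\ell)\to0$ uniformly by \eqref{W}, and on $\{T\le\sqrt\ell\}$ we have $X([0,\ell])\ge R_\ell-R_T$, to which the law of large numbers under $\bar\bP$ applies. Take $\ell_0$ so large that these means are at most $\beta\ell/4$. By Azuma's inequality the first sum exceeds $\beta t/2$ with probability at most $e^{-c't}$.

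By \eqref{Dmom} and Markov's inequality, for each $u$ we have
\[
\sum_{|J|=u}D(J)\le\frac2{\kappa(u)}\Big(\frac tu\log u+(M+1)F(t)\Big)
\]
outside an event of probability $e^{-(M+1)F(t)}$. By Lemma \ref{crit}(b), the right sides add up over $\ell<u\le b$ to at most
\[
Ct\big(\ell_0^{-\delta/2}+(M+1)K^{-\delta}\big).
\]
This is less than $\beta t/2$ when $\ell_0$ and $K$ are large. There are at most $\log_2t$ scales, so a union bound and \eqref{Forder} finish the proof.
\end{proof}

\subsection{The Upper Bound}

\begin{lemma}\label{upper}
Fix $B>0$. As $t\to\infty$, uniformly over sets $A$ with $|A|\le Bt$ that contain an interval $U_0$ of $n\ge0$ sites,
\[
\bP_A(t<\tau\le t+1)\le\exp\big(-n\kappa(t+2)-(k\alpha-o(1))F(t)\big).
\]
\end{lemma}

\begin{proof}
Fix $\beta$, and apply Lemma \ref{sweep} to each modified edge with $M=B+k\alpha+1$ and $K>3/\beta$. Since $n\kappa(t+2)\le BF(t)$, we may discard its exceptional events. At a further cost $C'te^{-t}$, we may assume that up to time $t$ the infection stays within $\Lambda t$ of $A$ and each edge makes at most $\Lambda t$ outward jumps.

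Record the intervals $U_j=(\min_{J_j}R,\,R_{jb}]$ for $1\le j\le K$, and also $U_j'=[L_{jb},\,\max_{J_j}L)$ if $k=2$. This record takes at most $t^{C'}$ values. We fix one and bound the probability that it occurs together with $t<\tau\le t+1$.

Partition $\bZ$ into \emph{columns} of $h=\lceil t/K^2\rceil$ consecutive sites. For a column $Q$, list the following times:
\begin{itemize}
\item time $0$, if $Q\subseteq U_0$;
\item for each $j\ge1$ with $Q\subseteq U_j$, a time in $[(j-1)b,jb)$ at which $R$ is to the left of $Q$;
\item for each $j$ with $Q\subseteq U_j'$, a time in $[(j-1)b,jb)$ at which $L$ is to the right of $Q$.
\end{itemize}
These times are distinct. Order them as $s_1<\dots<s_m$ and put $s_{m+1}=t+1$.

None of the boxes $Q\times[s_i,s_{i+1}]$ is crossed. To see this, note that $Q$ contains no infected site at time $s_{i+1}$. If $s_i$ comes from $U_0$, this already proves the claim. Suppose that $s_i$ comes from $U_j$. Either $s_{i+1}\ge jb$, or $s_{i+1}$ comes from $U_j'$. In both cases $R$ reaches $\max Q$ during $[s_i,s_{i+1}]$, and Lemma \ref{paths}(b) applies. The case of $U_j'$ is symmetric.

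Put $u_i=t+2-(j-1)b$ if $s_i$ comes from $U_j$ or $U_j'$ with $j\ge1$, and $u_i=t+2$ if it comes from $U_0$. The sequence $(u_i)$ is determined by the record, and $s_{i+1}-s_i\le u_i-1$. The probability that the marks in $Q$ admit such a sequence of uncrossed boxes is at most
\begin{equation}\label{column}
\prod_{i=1}^m(t+2)\,q(h,u_i)\le\prod_{i=1}^mCt\,e^{-h\kappa(u_i)}.
\end{equation}
Indeed, let $\nu_0=0$, and let $\nu_i$ be the first time $\nu$ at which $Q\times[s,\nu]$ is uncrossed for some $s\ge\max(\nu_{i-1},\nu-u_i+1)$. These are stopping times, and on our event $\nu_i\le s_{i+1}$ by induction. If $\nu_i\le t+1$, then $Q\times[\nu_{i-1}+l,\nu_{i-1}+l+u_i]$ is uncrossed for some integer $0\le l\le t+1$. The strong Markov property gives \eqref{column}.

Different columns are independent, and the total number of factors in \eqref{column} over all columns is at most $C'$. The columns inside an interval $U$ cover at least $|U|-2h$ sites. So the fixed record has probability at most
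\[
t^{C'}\exp\big(-(n-2h)\kappa(t+2)-S_R-S_L\big),\qquad
S_R=\sum_{j=1}^K(|U_j|-2h)^+\,\kappa\big(t+2-(j-1)b\big),
\]
where $S_L$ is the same sum for the $U_j'$, and is zero if $k=1$. Since $|U_j|=X(J_j)$, the coefficients $(|U_j|-2h)^+$ fall short of $\alpha b$ by at most $\beta t+2Kh\le2\beta t$ in total. Keeping only the terms with $t-(j-1)b\ge\beta t$, we obtain
\[
S_R\ge\alpha\big(F(t)-F(2\beta t)\big)-2\beta t\,\kappa(\beta t)\ge(\alpha-C\beta^\delta)F(t).
\]
The same bound holds for $S_L$ when $k=2$. Finally $2h\kappa(t+2)\le\beta F(t)$ and $\log t=o(F(t))$. Sum over the records and let $\beta\downarrow0$.
\end{proof}

\subsection{Forming an Extinction Event}

We first prove a rough bound, which will be used to remove the last infected sites.

\begin{lemma}\label{kill}
If $A$ is covered by two intervals of $m\ge1$ sites each, then $\bP_A(\tau\le2m)\ge e^{-CF(m)}$.
\end{lemma}

\begin{proof}
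Let $m$ be large and put $u=m/(6\Lambda)$. By FKG and Lemma \ref{crit}(a),
\[
\bP(\zeta^A_u=\emptyset)\ge p(m,u)^2\ge e^{-CF(m)}.
\]
By \eqref{free}, outside an event of probability $6me^{-u}$, no free path starting within distance $m$ of $A$ moves farther than $m/6$ during $[0,u]$. Both properties therefore hold with probability at least $e^{-CF(m)}$. In that case every site of $\chi_u$ descends from a boost. By Lemma \ref{paths}(c), $\chi_u$ is then covered by two intervals of at most $m/3+1\le m/2$ sites.

Repeat this step until $m$ is below a fixed constant. The process then dies in one unit of time with probability at least $c$. The total time is at most $m/3+1$, and $\sum_{i:2^i\le m}F(2^{-i}m)\le CF(m)$ by Lemma \ref{crit}(b).
\end{proof}

\begin{lemma}\label{lower}
Fix $B,\beta>0$. For all large $t$ and $1\le n\le Bt$,
\[
\bP_{[1,n]}\big(t<\tau\le(1+\beta)t\big)\ge\exp\big(-n\kappa(t)-(k\alpha+\beta)F(t)\big).
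\]
If $k=1$, this remains true with the added requirement $R_{\tau-}\ge(\alpha-\beta)t$.
\end{lemma}

\begin{proof}
Take a large integer $K$, and put $b=t/K$, $h=\alpha b/K$ and $t^*=t+b$. We let the edges move typically and block all paths behind them.

Let $\mathcal G$ be the event that $\tau>t^*$ and that, for all $s\le t^*$, we have $|R_s-n-\alpha s|\le h$ and, if $k=2$, also $|L_s-1+\alpha s|\le h$. We claim that $\bP(\mathcal G)\ge\theta/2$ for large $t$, uniformly in $n$. The copy $\eta^0$ survives with probability $\theta$, and then $R_s-n$ has law $\bar\bP$. This handles the right edge. For the left edge, use \eqref{W} and the law of large numbers after the first left renewal. It remains to note that, on a fixed time interval, the displacement of $L$ before extinction is tight uniformly in $n$. Indeed, outward jumps are Poisson, and if $x\ge1$ is the first site with no recovery mark in that interval, then either $L_s\le x$ or $n<x$.

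Let $\mathcal N$ be the event that no open path starting in $[-3\alpha t,n+3\alpha t]$ moves farther than $h$ during $[0,t^*]$. By Lemma \ref{crit}(c), $\bP(\mathcal N^c)\le C'e^{-c't}$. Consider the boxes
\begin{align*}
Q_0&=[1-h,\,n+h]\times[b,t^*],\\
Q_j&=[n+\alpha(j-1)b-2h,\ n+\alpha jb+2h]\times[(j+1)b,t^*],\qquad1\le j<K,
\end{align*}
together with their reflections under $x\mapsto n+1-x$ if $k=2$. Let $\mathcal Q$ be their union, and let $\mathcal S$ be the event that none of them is crossed. By FKG and Lemma \ref{crit}(a),
\begin{align}
-\log\bP(\mathcal S)&\le(n+2h)\kappa(t)+k(\alpha b+4h+1)\sum_{i=1}^{K-1}\kappa(ib)\notag\\
&\le n\kappa(t)+(k\alpha+C/K)F(t).\label{S}
\end{align}

To decouple $\mathcal G$ from $\mathcal S$, let $\chi'$ follow the same rules as $\chi$, except that all points of $\mathcal Q$ are forced to be healthy. The event $\mathcal G'$ defined from $\chi'$ is independent of $\mathcal S$. We claim that $\mathcal G\cap\mathcal N=\mathcal G'\cap\mathcal N$.

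Suppose that $\mathcal N$ occurs, and that $s\le t^*$ is the first time at which a modified edge of $\chi'$ differs from that of $\chi$. Up to and including time $s$ the two processes have the same boosts. So $\chi_s'\subseteq\chi_s$, and each site of $\chi_s\setminus\chi_s'$ is reached by an open path from $\mathcal Q$. Every $(x,u)\in\mathcal Q$ satisfies $1-\alpha u+2h<x<n+\alpha u-2h$. Therefore
\[
\chi_s\setminus\chi_s'\subseteq(1-\alpha s+h,\ n+\alpha s-h).
\]
A modified edge of $\chi_s$ belongs to this set, so $\mathcal G$ fails. Since $\chi_s'\subseteq\chi_s$, the event $\mathcal G'$ fails too. This proves the claim, and hence
\begin{equation}\label{GNS}
\bP(\mathcal G\cap\mathcal N\cap\mathcal S)\ge\bP(\mathcal G')\bP(\mathcal S)-\bP(\mathcal N^c)\ge\tfrac\theta4\,\bP(\mathcal S)
\end{equation}
for large $t$.

On the event in \eqref{GNS}, no source at a time $s\le t-b$ has a descendant at time $t^*$, because the open path would cross one of the boxes. Thus $\chi_{t^*}$ is nonempty, and each of its sites is within $2\alpha b$ of $n+\alpha t$ or, if $k=2$, of $1-\alpha t$. Apply Lemma \ref{kill} and \eqref{free} with $m=\lceil4\alpha b\rceil+1$. With conditional probability at least
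\[
e^{-CF(m)}-2me^{-2m}\ge\exp\big(-CK^{-\delta}F(t)\big),
\]
the process dies within a further time $2m$, while spreading by at most $2\Lambda m$. Combine this with \eqref{S} and \eqref{GNS}, and take $K$ large.
\end{proof}

\subsection{Proof of Theorems \ref{time} \& \ref{size}}

By Lemma \ref{paths}(d), the inclusion $\zeta_t\subseteq\chi_t$ and Lemma \ref{crit}(a),
\begin{equation}\label{early}
\bP_A(\tau\le t)\le e^{-|A|\kappa(t)},\qquad t\ge1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{time}]
Choose $B$ so that $Bt\kappa(t+1)\ge k\alpha F(t)$ for $t\ge1$. Use \eqref{early} if $|A|>Bt$, and Lemma \ref{upper} with $n=0$ otherwise. This gives $\bP_A(t<\tau\le t+1)\le e^{-(k\alpha-\beta)F(t)}$ for all large $t$ and all finite $A$. Therefore
\[
\bP_A(t<\tau<\infty)\le e^{-(k\alpha-2\beta)F(t)}\sum_{j\ge0}e^{-\beta F(j)},
\]
and the series converges by \eqref{Forder}. For the lower bound, $\chi_1$ is a single site with positive probability, and Lemma \ref{lower} then applies with $n=1$.
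\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
Intervals are extremal by Lemma \ref{paths}(d). We have
\[
\min\{n\kappa(n),k\alpha F(n)\}\le\Gamma(n)\le n\kappa(n)+k\alpha F(n),
\]
so $\Gamma(n)\asymp n/w(n)$. By Lemma \ref{crit}(b) we can choose $B$ with $n\kappa(2n/B)\ge2\Gamma(n)$ for large $n$. The infimum defining $\Gamma(n)$ may then be restricted to $t\ge2n/B$. Lemma \ref{lower} at a nearly optimal $t$ gives the lower bound on the probability.

For the upper bound, $\bP_{[1,n]}(\tau\le2n/B)\le e^{-2\Gamma(n)}$ by \eqref{early}. For large $n$ and integers $t\ge n/B$, Lemma \ref{upper} gives
\[
-\log\bP_{[1,n]}(t<\tau\le t+1)\ge n\kappa(t+2)+(1-\beta)k\alpha F(t+2)\ge(1-2\beta)\Gamma(n)+\beta k\alpha F(t).
\]
Sum the probabilities over $t$ and let $\beta\downarrow0$.
\end{proof}

\section{Deviations of the Right Edge}

In this section $k=1$ and $R_0=0$. A rate of the form \eqref{low} is classical for sums of i.i.d.\ variables with Weibull tails; see Nagaev \cite{N} and \cite{BKLP}. We adapt the truncation method used for such sums, since $\Phi$ is not known to be regularly varying. Subexponential slowdown of the front in a different infection model is studied in \cite{BR}.

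\subsection{Increments between Renewals}

Part (b) of the next lemma is our reason for placing renewals at boosts.

\begin{lemma}\label{ren}
(a) $\bE e^{aF(W)}<\infty$ for every $0<a<\alpha$.

(b) On $\{T<\infty\}$ there is an open path from $\eta_0\times\{0\}$ to $(R_T-1,T)$.
\end{lemma}

\begin{proof}
(a) The function $F_M(t)=F(t+M)-F(M)$ is subadditive, is at most $F(t)$, and tends to zero pointwise as $M\to\infty$. By Theorem \ref{time} and dominated convergence we can choose $M$ with
\[
(1-\theta)\,\bE e^{aF_M(\tau_1)}\,\bE e^{aF_M(E_1)}<1.
\]
Summing over the values of $N$ gives $\bE e^{aF_M(W)}<\infty$. Finally $F\le F_M+F(M)$.

(b) Otherwise this infected point descends from a boost at some time $s<T$. Then $\eta^s$ is alive at time $T$, so it contains $\eta^T$ and survives. This makes $s$ an earlier renewal.
\end{proof}

For $i\ge1$ define the i.i.d.\ triples
\begin{gather*}
\Delta_i=T_i-T_{i-1},\qquad Y_i=\alpha\Delta_i-(R_{T_i}-R_{T_{i-1}}),\\
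Y_i^*=\sup_{T_{i-1}\le s\le s'\le T_i}\big\{\alpha(s'-s)-(R_{s'}-R_s)\big\}\ge Y_i^+.
\end{gather*}
By Lemma \ref{ren}(b), $R_T-\alpha T\le1+\sup_u(r_u-\alpha u)$. So $R_T-\alpha T$ has an exponential upper tail, uniformly in the initial set, and so does $-Y_1$. Under $\bar\bP$ the open path in Lemma \ref{ren}(b) starts from the origin. The mirror image of Lemma \ref{crit}(c) therefore gives
\begin{equation}\label{floor}
\bar\bP\big(R_s\ge-\beta s-\beta y\text{ for all }s\le T\big)\ge1-C'e^{-c'y}.
\end{equation}
With Lemma \ref{ren}(a), this shows that $\Delta_1$ and $Y_1$ have all moments. Comparing Lemma \ref{TH} with the limit theorems for regenerative processes, we find
\[
\bE Y_1=0,\qquad\Var Y_1=\sigma^2\,\bE\Delta_1,
\]
and the central limit theorem holds under $\bar\bP$ as well. In the rest of this section $n=\lceil(1+\beta)t/\bE\Delta_1\rceil$. For large $t$, using Chernoff's bound for the first inequality,
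\begin{equation}\label{count}
\bP(\Delta_1+\dots+\Delta_n\le t+1)\le e^{-c't},\qquad(1+\beta)\,n\Var Y_1\le v:=(1+4\beta)\sigma^2t .
\end{equation}

\subsection{Gaussian Bounds}

\begin{lemma}\label{gauss}
For each $\beta>0$ there are $c',C'$ such that, for all large $t$, all $0\le z\le c't$ and all $A\in\Sigma^\ominus$ with $\max A=0$,
\begin{align*}
\bP_A(R_t-\alpha t\ge z)&\le C'\exp\big(-(1-4\beta)z^2/(2\sigma^2t)\big),\\
\bP_A\big(\pm(R_t-\alpha t)\ge z\big)&\ge c'\exp\big(-(1+\beta)z^2/(2\sigma^2t)\big).
\end{align*}
\end{lemma}

\begin{proof}
Given $\mathcal F_t$, with probability at least $c$ the next jump of $R$ occurs before time $t+1$ and is a renewal. Hence, by \eqref{count},
\[
c\,\bP_A(R_t-\alpha t\ge z)\le e^{-c't}+\bP_A\Big(R_T-\alpha T+\max_{0\le j\le n}\sum_{i=1}^j(-Y_i)\ge z-\alpha\Big).
\]
For small $\vartheta\ge0$ we have $\bE e^{-\vartheta Y_1}\le\exp((1+\beta)\vartheta^2\Var Y_1/2)$. Doob's inequality bounds the last probability by $Ce^{-\vartheta z+v\vartheta^2/2}$. Take $\vartheta=z/(\sigma^2t)$. The term $e^{-c't}$ is absorbed when $z/t$ is small enough.

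For the lower bound, choose $a$ so large that $\frac\theta2\bP(N(0,1)\ge a)\ge e^{-(1+\beta)a^2/2}$. The copy $\eta^0$ survives with probability $\theta$. So the central limit theorem under $\bar\bP$ gives, for all large $\ell$ and uniformly in $A$,
\[
\bP_A\big(\pm(R_\ell-\alpha\ell)\ge a\sigma\sqrt\ell\big)\ge e^{-(1+\beta)a^2/2}.
\]
Split $[0,t]$ into $1+\lfloor z^2/(a^2\sigma^2t)\rfloor$ equal intervals and apply this bound on each, using the Markov property. The intervals are long enough if $t$ is large and $z/t$ is small, and the deviations add up to at least $z$.
\end{proof}

Lemma \ref{gauss} proves \eqref{up}. By monotonicity in $z$ it also gives $\bP_A(R_t\ge(\alpha+b)t)\le C'e^{-c't}$ for every $b>0$. Since upward jumps are Poisson, it follows that $\sup_s(R_s-(\alpha+\beta)s)$ has an exponential tail. The same holds under $\bar\bP$, by Lemma \ref{paths}(a). Together with \eqref{floor}, this shows that
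\[
Y_1^*\le(\alpha+2\beta)\Delta_1+2\beta y
\]
outside an event of probability $C'e^{-c'y}$. Lemma \ref{ren}(a) and the concavity of $F$ now give $\bP(Y_1^*>y)\le e^{-(1-o(1))\Phi(y)}$, and thus
\begin{equation}\label{Ystar}
\bE e^{a\Phi(Y_1^*)}<\infty\qquad\text{for every }a<1 .
\end{equation}

\subsection{Proof of Theorem \ref{edge}}

Only \eqref{low} remains. We use some elementary properties of $I$. It is increasing in $x$, decreasing in $t$, and at most $\Phi(x)$. By concavity, $I(t,ax)\ge a^2I(t,x)$ for $a\le1$. It tends to infinity in our regime. Finally, the minimizer $y$ satisfies $(x-y)^2\le2\sigma^2t\,\Phi(x)$. Hence $x-y=o(t)$ when $x\le t$, and
\begin{equation}\label{bigx}
I(x,x)\sim I(t,x)\sim\Phi(x)\qquad\text{when }x\ge t .
\end{equation}

\begin{proof}[Upper bound on the probability]
We bound the probability that $\sup_{s\le t}(\alpha s-R_s)\ge x$. By \eqref{bigx} we may replace $t$ by $\max(t,x)$, and so assume $x\le t$. By stationarity we may use the increments of $R$ on $[s_0,s_0+t]$. Letting $s_0\to\infty$, it suffices to prove a bound on $\{T\le s_0\}$ that is uniform in $s_0$. We work on this event from now on.

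Relabel the pieces so that piece $0$ contains $s_0$. The later pieces are i.i.d.\ and independent of it. The expected number of renewals in a time interval of length $u$ is at most $\varepsilon u$. So by \eqref{Ystar} and H\"older's inequality,
\begin{equation}\label{zero}
\bE\big[e^{(1-\beta)\Phi(Y_0^*)};\,T\le s_0\big]\le\varepsilon\,\bE\big[\Delta_1e^{(1-\beta)\Phi(Y_1^*)}\big]\le C'.
\end{equation}

Let $\vartheta^*=2\Phi(x)/(\beta x)$, which tends to zero. By Lemma \ref{crit}(b) there is a constant $\beta'\le\beta$ such that $h=\beta'x$ satisfies $\vartheta^*\le\Phi(h)/(2h)$. By concavity, $\vartheta^*y\le\Phi(y)/2$ for $0\le y\le h$. Put
\[
\hat Y_i=Y_i\one\{Y_i^*\le h\},\qquad
S_{\rm small}=\max_{0\le j\le n}\sum_{i=1}^j\hat Y_i,\qquad
S_{\rm big}=\sum_{i=0}^nY_i^*\one\{Y_i^*>h\}.
\]
The exceptional event in \eqref{count} may be discarded, since $I(t,x)=o(t)$. Outside it, the supremum we are bounding is at most $S_{\rm small}+S_{\rm big}+2h$.

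For large $t$ we have $h\ge\sqrt t$, so $|\bE\hat Y_1|$ and $\bE[e^{(1-\beta)\Phi(Y_1^*)};Y_1^*>h]$ are both at most $1/n$. Also $\bE[Y_1^2e^{\vartheta^*\hat Y_1^+}]\to\Var Y_1$, because the integrand is dominated by $Y_1^2e^{\Phi(Y_1^*)/2}$. Taylor's formula gives, for all $0\le\vartheta\le\vartheta^*$,
\[
\bE\exp\big(\vartheta\hat Y_i+(1-\beta)\Phi(Y_i^*)\one\{Y_i^*>h\}\big)\le\exp\Big(\frac{(1+\beta)\vartheta^2\Var Y_1}2+\frac2n\Big).
\]
Apply this successively for $i=1,\dots,n$, replacing $\vartheta$ by $0$ once the partial sums of the $\hat Y_i$ have reached $z$. With \eqref{zero} and the subadditivity of $\Phi$, we get for $y,z\ge0$
\[
\bP(S_{\rm small}\ge z,\ S_{\rm big}\ge y)\le C'\exp\big(-\vartheta z+v\vartheta^2/2-(1-\beta)\Phi(y)\big).
\]
If $z=0$ or $z\ge\beta x$, the choice $\vartheta=\min(z/v,\vartheta^*)$ bounds this by
\begin{equation}\label{joint}
C'\exp\big(-\min\{z^2/(2v),\Phi(x)\}-(1-\beta)\Phi(y)\big).
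\end{equation}
Suppose that $S_{\rm small}+S_{\rm big}+2h\ge x$. Then for some multiple $z\in[0,x]$ of $\beta x$ we have $S_{\rm small}\ge z$ and $S_{\rm big}\ge y:=((1-3\beta)x-z)^+$. For each such pair, \eqref{joint} is at most $C'e^{-(1-C\beta)I(t,x)}$. There are at most $1+1/\beta$ pairs, and $\beta$ is arbitrary.
\end{proof}

\begin{proof}[Lower bound on the probability]
We first show that for each $\beta>0$ and all $y\ge0$,
\begin{equation}\label{jump}
\bP_{\tilde\mu}(R_1\le-y)\ge c'e^{-(1+C\beta)\Phi(y)}.
\end{equation}
By monotonicity we may take $y$ large. Put $u=y/(\alpha-4\beta)$. By Lemma \ref{lower}, with probability at least $e^{-(\alpha+\beta)F(u)}$ the copy $\eta^0$ dies at a time $s\le2u$ with $R_{s-}\ge(\alpha-\beta)u-1$. All descendants of boosts before time $s$ belong to this copy. So every site of $\eta_s$ descends from $\eta_0$, and $R_s\le r_s$. By Lemma \ref{crit}(c), $r_s\le\beta u$ outside an event of probability $C'e^{-c'u}$.

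The edge therefore jumps back by at least $(\alpha-3\beta)u$ at some time in $[0,2u]$. By stationarity, such a jump occurs in $[0,1]$ with probability at least $cu^{-1}e^{-(\alpha+\beta)F(u)}$. The probability of more than $\beta u$ upward jumps in $[0,1]$ is at most $C'e^{-u}$. This proves \eqref{jump}.

By the Markov property at time $1$,
\[
\bP_{\tilde\mu}(R_t\le\alpha t-x)\ge\bP_{\tilde\mu}(R_1\le-y)\,\inf_A\bP_A\big(R_{t-1}\le\alpha(t-1)-(x-y)\big),
\]
where $A$ ranges over the sets in Lemma \ref{gauss}. If $x\le t$, let $y$ be the minimizer in \eqref{low}. If $x>t$, take $y=x$ and use \eqref{bigx}. In both cases $x-y=o(t)$, so \eqref{jump} and Lemma \ref{gauss} give the lower bound $c'e^{-(1+C\beta)I(t,x)}$.
\end{proof}

\section{Law of Large Numbers for the Outbreak Size}

\subsection{Counting Critical Survivors}

We need one gluing estimate for $\rho$. Related consequences of the box crossing property appear in \cite{DTT,S}.

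\begin{lemma}\label{rho}
For $1\le s\le t$ we have $w(s)\rho(s)\le Cw(t)\rho(t)$. Consequently $s\rho(s)\le C(s/t)^\delta t\rho(t)$ and $\int_0^t\rho\asymp t\rho(t)\ge ct^\delta$.
\end{lemma}

\begin{proof}
Let $w=w(s)$. Consider three increasing events: $\{\zeta_s^{\{0\}}\ne\emptyset\}$, $\{r_s\ge w\}$, and the existence of an open path from $[0,w]\times\{0\}$ to time $t$ whose position at time $s$ is at most $w/2$. The second has probability at least $c_0^3$, by the proof of Lemma \ref{crit}. By reflection symmetry the third has probability at least
\[
\tfrac12\big(1-p(w+1,t)\big)\ge\tfrac12\big(1-e^{-w\kappa(t)}\big)\ge cw/w(t).
\]
On the first two events there is an open path from the origin to $(r_s,s)$. It meets the path in the third event, so FKG gives $\rho(t)\ge c\rho(s)w/w(t)$. The remaining claims follow from Lemma \ref{crit}(b).
\end{proof}

Let $Z_t=\{x:\zeta_t^{\{x\}}\ne\emptyset\}$. Call a probability \emph{negligible} if it decays faster than every power of $t$.

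\begin{lemma}\label{conc}
Fix $B,\beta>0$. Uniformly over intervals $U$ with $|U|\le Bt$, the probability that $\big||Z_t\cap U|-|U|\rho(t)\big|>\beta t\rho(t)$ is negligible.
\end{lemma}

\begin{proof}
For $1\le s\le t$ let $d(s)=\lceil\log^2t\rceil w(s)$, and call an interval of $2d(s)$ sites an $s$-block. Suppose that $m_s\ge1$ is such that an $s$-block contains more than $m_s$ points of $Z_s$ with negligible probability. We claim that for intervals $U$ with $|U|\le t^2$, outside an event of negligible probability,
\begin{equation}\label{bern}
\big||Z_s\cap U|-|U|\rho(s)\big|\le\sqrt{m_s|U|\rho(s)}\,\log t+m_s\log^2t .
\end{equation}
Partition $U$ into $s$-blocks, the last possibly shorter. Count a site only if an open path from it reaches time $s$ while staying at distance less than $d(s)$, and truncate each block count at $m_s$. By Lemma \ref{crit}(c), this changes the total with negligible probability and changes its mean by a negligible amount. The counts in blocks of the same parity are now independent, are bounded by $m_s$, and have variances adding up to at most $m_s|U|\rho(s)$. Bernstein's inequality gives \eqref{bern}.

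Fix an integer $l>2/\delta$ and let $s_i=t^{i/l}$ for $0\le i\le l$. We may take $m_{s_0}=2d(1)$. Since $Z_{s_{i+1}}\subseteq Z_{s_i}$, by \eqref{bern} we may then take
\[
m_{s_{i+1}}=4d(s_{i+1})\rho(s_i)+2m_{s_i}\log^2t .
\]
Lemmas \ref{crit}(b) and \ref{rho} give $w(s_{i+1})\rho(s_i)\le Ct^{1/l}w(t)\rho(t)$ and $w(t)\rho(t)\ge c$. So for large $t$,
\[
m_t\le t^{2/l}w(t)\rho(t)\le Ct^{2/l-\delta}\,t\rho(t).
\]
Now apply \eqref{bern} with $s=t$.
\end{proof}

\subsection{Proof of Theorem \ref{outbreak}}

\begin{proof}
Let $Z(u,t)$ be the set of sites $x$ such that $(x,t)$ is reached by an open path from time $t-u$. By time reversal it has the law of $Z_u$. Fix a large integer $K$ and $\beta<K^{-3}$. We first let $t$ run through the square roots of the positive integers. Put $b=t/K$, and let $\mathcal D$ be the set of numbers $2^{-l}b$, $l\ge1$, that are at least $t^{\delta/2}$.

By the law of large numbers, \eqref{free}, Lemmas \ref{crit}(c) and \ref{conc}, and the Borel--Cantelli lemma, the following hold for all large $t$, almost surely on survival.
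\begin{enumerate}[(i)]
\item For all $s\le t$ we have $|R_s-\alpha s|\le\beta t$ and, if $k=2$, also $|L_s+\alpha s|\le\beta t$.
\item Until time $t+1$ the infection stays in the window $[-2\Lambda t,2\Lambda t]$. No open path starting in the window moves farther than $\beta t$ during $[0,t]$. For $u\in\mathcal D$, no free path starting in the window moves farther than $2\Lambda u$ during $[t-2u,t]$.
\item For all $u\in\mathcal D\cup\{b,2b,\dots,Kb\}$ and all intervals $U$ in the window with $|U|\le6\Lambda u$, we have $\big||Z(u,t)\cap U|-|U|\rho(u)\big|\le\beta u\rho(u)$.
\end{enumerate}

By (i), (ii) and Lemma \ref{paths}(b), $\chi_t$ contains the disjoint sets
\[
Z\big(t-(j-1)b,t\big)\cap[\alpha(j-1)b+2\beta t,\ \alpha jb-2\beta t],\qquad1\le j\le K,
\]
and the corresponding sets on the left if $k=2$.

For an upper bound, sort the sites of $\chi_t$ by their sources. Descendants of $\chi_0$ lie in $Z(t,t)\cap[-2\beta t,2\beta t]$. For $j<K$, descendants of right boosts in $[(j-1)b,jb]$ lie in
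\[
Z(t-jb,t)\cap[\alpha(j-1)b-2\beta t,\ \alpha jb+2\beta t],
\]
and left boosts are symmetric. For $u\in\mathcal D$, descendants of boosts in $[t-2u,t-u]$ lie in $Z(u,t)$ and within $4\Lambda u$ of an edge, by Lemma \ref{paths}(c). By the same lemma, boosts after time $t-\min\mathcal D$ have at most $Ct^{\delta/2}$ descendants. So by (iii) and Lemma \ref{rho}, the boosts in $[t-b,t]$ contribute at most
\[
Ct^{\delta/2}+C\sum_{u\in\mathcal D}u\rho(u)\le CK^{-\delta}t\rho(t).
\]

Apply (iii) to the other sets, and use $\rho(b)\le CK^{1-\delta}\rho(t)$. The two bounds together give
\[
\Big||\chi_t|-k\alpha b\sum_{i=1}^K\rho(ib)\Big|\le C(K^{-\delta}+K^2\beta)\,t\rho(t)\le CK^{-\delta}t\rho(t).
\]
The sum $b\sum_i\rho(ib)$ differs from $\int_0^t\rho$ by at most $\int_0^b\rho\le CK^{-\delta}t\rho(t)$. Letting $K\to\infty$ proves the theorem along our sequence of times.

Consecutive times in the sequence differ by at most $1/t$. The number of marks in the window between them is therefore Poisson with bounded mean, and is eventually at most $t^{\delta/2}=o(t\rho(t))$. This extends the convergence to all real $t$.
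\end{proof}

\end{document}
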